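\documentclass[12pt]{amsart}

\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\Lang}{\mathcal L}
\newcommand{\U}{\mathbb U}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title{Classical interpretations of separably categorical metric structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Urysohn sphere, and more generally the generic metric structure in any finite Lipschitz relational language, is interpretable in a classical $\aleph_0$-categorical structure, and that the Hilbert space, the probability algebra and the $L^p$ lattices are not.
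\end{abstract}

\maketitle

\section*{Introduction}

Ahlbrandt and Ziegler (\cite{AZ}) showed that a classical $\aleph_0$-categorical structure can be recovered, up to bi-interpretability, from its topological automorphism group. Ben Yaacov and Ka\"ichouh (\cite{BK}) defined interpretations between metric structures and obtained the same result for separably categorical ones. Their interpretations use infinite tuples, so a discrete structure may well interpret a connected one. This gives a precise way to ask how much continuous logic adds to the study of categoricity: which separably categorical structures are already interpretable in a classical $\aleph_0$-categorical structure?

An interpretation of $M$ in $N$ yields a continuous homomorphism from $\Aut(N)$ to $\Aut(M)$. The closest earlier work concerns the case where its image is dense, that is, where $N$ induces no extra structure on $M$. Ben Yaacov and Tsankov (\cite[section 4]{BT}) proved that, in this case, if $N$ is classical and $\Aut(M)$ has no proper open subgroup, then all weakly almost periodic functions on $\Aut(M)$ are constant. This does not cover general interpretations. Nor does it say anything about the Urysohn sphere $\U_1$, whose isometry group satisfies the conclusion anyway (\cite{Pes}, see also \cite[section 6]{BT}).

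The Urysohn sphere is a standard example of an essentially continuous structure, and it interprets no infinite discrete structure (see \cite{Han}). Our main result is that \emph{it is nevertheless interpretable in a classical $\aleph_0$-categorical structure}. The same holds for the generic structure in any finite Lipschitz relational language (theorem \ref{main}). In particular, an oligomorphic group can act on $\U_1$ by isometries with a compact space of orbit closures on every finite power. The result is sharp, in that such a group is never dense in $\Iso(\U_1)$ (theorem \ref{notdense}).

In the other direction, we give an obstruction that applies to all interpretations. If $M$ is interpretable in a classical $\aleph_0$-categorical structure, then every unitary representation of $\Aut(M)$ is spanned by finite-dimensional subspaces that are invariant under open subgroups (theorem \ref{unitary}). This rules out the Hilbert space, the probability algebra and the $L^p$ lattices. We do not obtain a complete characterization; in particular, we leave open the case of the Gurarij space.

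The classical structure we build is a \textit{tower} of metric spaces with finitely many distances each, in which every level approximates the next. The space of branches of a generic tower is the Urysohn sphere. The difficulty is to keep the infinitely many fine levels from defining infinitely many relations on a coarse one. We show that whether two towers amalgamate over a finite set is controlled by boundedly many points, none of them finer than that set. The passage from bounded obstructions to categoricity follows ideas of Covington (\cite{Cov}) and of Cherlin, Shelah and Shi (\cite{CSS}).

\section{Interpretability}

We refer to \cite{BBHU} for continuous logic. Classical structures are regarded as metric structures with the discrete metric.

\begin{notation}
If a group $G$ acts by isometries on a complete metric space $X$, then $X \sslash G$ denotes the space of orbit closures. It is complete for the quotient metric. The action is \textbf{approximately oligomorphic} if $X^n \sslash G$ is compact for every $n$.
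\end{notation}

A separable structure is separably categorical if and only if its automorphism group $G$ acts approximately oligomorphically (\cite[theorem 12.10]{BBHU}). In that case, $G$ is \textbf{Roelcke precompact}: for every neighborhood $V$ of the identity, there is a finite set $F$ such that $G = VFV$ (\cite[theorem 2.4]{BT}).

Following \cite{BK}, an \textbf{interpretation} of $M$ in $N$ is given by a definable pseudometric $\rho$ on $N^\omega$ and an isometric embedding $\varphi$ of $M$ into the completion of $(N^\omega,\rho)$. One requires that the distance to $\varphi(M)$ be definable, and that every predicate of $M$ be the restriction to $\varphi(M)$ of a definable predicate.

\begin{df}
A metric structure is \textbf{classically interpretable} if it is interpretable in a countable classical $\aleph_0$-categorical structure.
\end{df}

\begin{fact}[\cite{BK}]\label{bk}
Let $N$ be separably categorical.
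\begin{enumerate}
\item Every bounded, uniformly continuous, $\Aut(N)$-invariant predicate on a finite or countable power of $N$ is definable.
\item An interpretation of $M$ in $N$ induces a continuous homomorphism $\theta : \Aut(N) \to \Aut(M)$ whose image acts approximately oligomorphically on $M$. In particular, $M$ is separably categorical.
\end{enumerate}
\end{fact}

\begin{lem}\label{coprecompact}
In the situation of fact \ref{bk}(2), put $H = \Aut(N)$ and $G = \Aut(M)$. For every neighborhood $V$ of the identity in $G$, there is a finite set $F \subseteq G$ such that $G = \theta(H)FV$.
\end{lem}

\begin{proof}
We may assume that $V = \{g : d(ga,a) < \eps\}$ for a finite tuple $a$. The orbit $Ga$ is totally bounded modulo $\theta(H)$. So there is a finite set $F$ such that every $g \in G$ satisfies $d(ga,\theta(h)fa) < \eps$ for some $h \in H$ and $f \in F$. Then $g \in \theta(h)fV$.
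\end{proof}

\section{Interpretations without extra structure}

We first show that the most optimistic way of interpreting the Urysohn sphere cannot work.

\begin{thm}\label{notdense}
Let $H$ be a Roelcke precompact group whose open subgroups form a basis at the identity. Then no continuous homomorphism from $H$ to $\Iso(\U_1)$ has dense image.
\end{thm}

\begin{proof}
Suppose that $H$ acts on $\U_1$ through such a homomorphism. Choose a point $x$ and an open subgroup $V$ such that the orbit $C = Vx$ has diameter $\delta \leqslant \frac14$. The function
$$f(h) = \inf\{d(y,y') : y \in C,\ y' \in hC\}$$
is constant on the double cosets of $V$, so it takes finitely many values.

Let $0 < t < \frac12$ and $\eps > 0$. Pick $a,a' \in C$ such that $s = d(a,a') > \delta - \eps$. There are $b,b' \in \U_1$ such that $(a,a',b,b')$ is isometric to the tuple $(0,s,s+t,2s+t)$ of the real line. By ultrahomogeneity and density, some $h \in H$ satisfies $d(ha,b) < \eps$ and $d(ha',b') < \eps$. Then
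$$t - 3\eps < d(a,ha') - 2\delta \leqslant f(h) \leqslant d(a',ha) < t + \eps.$$
Thus, the closure of the range of $f$ contains an interval, a contradiction.
\end{proof}

\begin{rmq}
Consequently, a classical $\aleph_0$-categorical structure $N$ that interprets $\U_1$ defines new predicates on it. Indeed, the closure of the $\Aut(N)$-orbit of some finite tuple of $\U_1$ is not $\Iso(\U_1)$-invariant. The distance to this set is definable in $N$ but not in $\U_1$.
\end{rmq}

\section{Interpreting generic structures}

\subsection{Gluing and rounding}

Fix a finite, possibly empty, set $\Lang$ of predicate symbols, each $P \in \Lang$ having an arity $k_P \geqslant 1$. Put $\Lang^+ = \Lang \cup \{d\}$, with $k_d = 2$, and let $k$ be the largest arity in $\Lang^+$.

\begin{df}
An \textbf{$\Lang$-space} is a set $A$ with a pseudometric $d \leqslant 1$ and, for each $P \in \Lang$, a function $P : A^{k_P} \to [0,1]$ such that
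\begin{equation}\label{lip}
|P(\bar a) - P(\bar b)| \leqslant \sum_j d(a_j,b_j).
\end{equation}
Its \textbf{values} are the numbers $P(\bar a)$, for $P \in \Lang^+$. It is \textbf{of level $n$} if $d$ is a metric and all its values are multiples of $2^{-n}$.
\end{df}

Note that $d$ satisfies \eqref{lip} too. The \textbf{generic structure} $\U_\Lang$ is the complete separable metric $\Lang$-space with the \textbf{extension property}: for every finite $\Lang$-space $A \cup \{x\}$, every value-preserving map $A \to \U_\Lang$ extends to a value-preserving map on $A \cup \{x\}$. It is unique and ultrahomogeneous by back-and-forth, and its existence will follow from our construction. When $\Lang$ is empty, it is the Urysohn sphere.

We will use McShane's extension theorem: a $[0,1]$-valued $1$-Lipschitz function $f$ on a subset of a pseudometric space extends to a $1$-Lipschitz function on the whole space by the formula
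$$w \mapsto \min\bigl(1,\ \inf_v (f(v) + d(v,w))\bigr).$$

\begin{df}
Let $r > 0$. A map $p : Z \to Y$ between $\Lang$-spaces is an \textbf{$r$-approximation} if
$$|P(\bar z) - P(p\bar z)| \leqslant k_P\, r$$
for every $P \in \Lang^+$ and every tuple $\bar z$ in $Z$.
\end{df}

A map that moves points by at most $r$ inside an $\Lang$-space is an $r$-approximation. The next lemma is a converse.

\begin{lem}\label{gluing}
Let $Z$ and $Y$ be $\Lang$-spaces, let $Z_0 \subseteq Z$ and let $p : Z_0 \to Y$ be an $r$-approximation, with $0 < r \leqslant 1$. Then $Z \sqcup Y$ can be made into an $\Lang$-space extending $Z$ and $Y$, in which $d(z,y) \geqslant r$ for all $z \in Z$ and $y \in Y$, and $d(z,pz) = r$ for all $z \in Z_0$. If $r$ and the values of $Z$ and $Y$ are multiples of $2^{-n}$, then so are the values of $Z \sqcup Y$.
\end{lem}

\begin{proof}
For $z \in Z$ and $y \in Y$, put
$$d(z,y) = \min\Bigl(1,\ \inf_{z' \in Z_0} \bigl(d(z,z') + r + d(pz',y)\bigr)\Bigr).$$
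This is $1$-Lipschitz in each variable. The remaining triangle inequalities follow from the bound $|d(z',z'') - d(pz',pz'')| \leqslant 2r$.

Let $P \in \Lang$. For tuples $\bar z$ in $Z$, $\bar z'$ in $Z_0$ and $\bar y$ in $Y$, we have
$$|P(\bar z) - P(\bar y)| \leqslant \sum_j \bigl(d(z_j,z_j') + r + d(pz_j',y_j)\bigr).$$
The left-hand side is also at most $1$, so $P$ satisfies \eqref{lip} on $Z^{k_P} \cup Y^{k_P}$. Extend it by McShane's formula. The other assertions can be read off the formulas.
\end{proof}

We draw two consequences. The first one adds a point to a coarse space, and the second one amalgamates two fine spaces over a coarse one.

\begin{lem}\label{rounding}
Let $Y$ be of level $n$ and let $p : Z \to Y$ be an $r$-approximation, with $2^{-n} \leqslant r \leqslant 1$. Let $Z \sqcup \{x\}$ be an $\Lang$-space extending $Z$. Then there is a space $Y \sqcup \{c\}$ of level $n$ extending $Y$ such that $p$, extended by $x \mapsto c$, is still an $r$-approximation.
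\end{lem}

\begin{proof}
Glue $Z \sqcup \{x\}$ to $Y$ along $p$ by lemma \ref{gluing}. In the subspace $Y \sqcup \{x\}$, round every value up to a multiple of $2^{-n}$, and rename $x$ as $c$. Rounding up is monotone and subadditive, so it preserves the triangle inequality and \eqref{lip}. It does not change $Y$, and $c$ is at distance at least $r$ from $Y$. Hence $Y \sqcup \{c\}$ is of level $n$.

Consider a $k_P$-tuple in $Z \sqcup \{x\}$ in which $x$ occurs. Applying $p$ to its entries from $Z$ changes the value of $P$ by at most $(k_P - 1)r$. Rounding then changes it by at most $2^{-n} \leqslant r$.
\end{proof}

\begin{lem}\label{fine}
Let $Y$ be of level $n$, and let $A$ and $B$ be of level $n+1$, with $2^{-n}$-approximations $p : A \to Y$ and $q : B \to Y$. Then $A \sqcup B$ can be made into a space of level $n+1$ extending $A$ and $B$, on which $p \cup q$ is a $2^{-n}$-approximation.
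\end{lem}

\begin{proof}
Apply lemma \ref{gluing} twice with $r = 2^{-n}$: glue $A$ to $Y$ along $p$, then $B$ to $A \sqcup Y$ along $q$. The subspace $A \sqcup B$ is of level $n+1$, and $p \cup q$ moves each of its points by $2^{-n}$.
\end{proof}

\subsection{Towers}

\begin{df}
A \textbf{tower} is a sequence $A = (A_n)_{n < \omega}$, where $A_n$ is a possibly empty space of level $n$, together with $2^{-n}$-approximations $\pi : A_{n+1} \to A_n$.
\end{df}

We regard towers as classical many-sorted structures. The language has one sort for each level, the function symbols $\pi$ and, on the sort $n$, a relation ``$P(\bar x) = v$'' for each $P \in \Lang^+$ and each multiple $v \in [0,1]$ of $2^{-n}$. Only finitely many symbols concern the levels up to a given one, and finitely many points generate a finite subtower.

The following proposition is the main step. Its hypothesis says nothing about the levels above $m$. Put $K(m) = k \cdot 2^{2^{m+1}}$.

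\begin{prop}\label{amalgam}
Let $A$ and $B$ be towers with a common finite subtower $C$, all of whose points have level at most $m$. Assume that every subtower of $B$ generated by $C$ and at most $K(m)$ points of level at most $m$ embeds into $A$ over $C$. Then $A$ and $B$ embed over $C$ into a common tower.
\end{prop}

\begin{proof}
We may assume that $A \cap B = C$. Put $W_n = A_n \cup B_n$, with the maps $\pi$ of $A$ and $B$. On the levels up to $m$, we will give each tuple the largest value that the axioms of towers allow.

A \textit{bound} is a formal expression $[P(\bar w) \leqslant v]$, where $P \in \Lang^+$, $\bar w$ is a tuple in $W_n$ for some $n \leqslant m$, and $v \in [0,1)$ is a multiple of $2^{-n}$. It is an \textit{axiom} if $\bar w$ lies entirely in $A$ or entirely in $B$, and $v$ is the value of $P(\bar w)$ there. We derive further bounds with the following rules, each of which applies only if the number in its conclusion is less than $1$.
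\begin{enumerate}
\item[(R1)] From $[d(x,y) \leqslant u]$ and $[d(y,z) \leqslant v]$, where $y \neq x$ and $y \neq z$, derive $[d(x,z) \leqslant u+v]$.
\item[(R2)] From $[P(\bar w) \leqslant v]$ and $[d(w_j,y) \leqslant u]$, where $P \in \Lang$ and $y \neq w_j$, derive $[P(\bar w') \leqslant v+u]$, where $\bar w'$ is $\bar w$ with its $j$-th entry replaced by $y$.
\item[(R3)] For $\bar w$ of level $n+1 \leqslant m$, from $[P(\pi\bar w) \leqslant v]$ derive $[P(\bar w) \leqslant v + k_P2^{-n}]$.
\item[(R4)] For $\bar w$ of level $n+1 \leqslant m$, from $[P(\bar w) \leqslant v]$ derive $[P(\pi\bar w) \leqslant v']$, where $v'$ is $v + k_P2^{-n}$ rounded down to a multiple of $2^{-n}$.
\end{enumerate}

We first bound the size of derivations. Note that $v' > v$ in (R4). By induction, every derivable bound on the distance between two distinct points is positive. Hence, in each rule, the number in the conclusion is strictly larger than the number in any premise with the same symbol. All these numbers are multiples of $2^{-m}$ in $[0,1)$. Going from a conclusion to a premise, the symbol either stays the same or becomes $d$. So each branch of a derivation tree has at most $2^{m+1}$ nodes. As rules have at most two premises, \textit{a derivation mentions at most $K(m)$ points}.

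Let $P^W(\bar w)$ be the least $v$ such that $[P(\bar w) \leqslant v]$ is derivable, or $1$ if there is none. The function $d^W$ is symmetric, because the axioms and the rules for $d$ are, and it vanishes exactly on the diagonal. By (R1) and (R2), each $W_n$ with $n \leqslant m$ is a space of level $n$. By (R3) and (R4), the map $\pi : W_{n+1} \to W_n$ is a $2^{-n}$-approximation for $n < m$.

We now check that the values of $A$ and $B$ are unchanged. Let $\bar w$ lie entirely in $A$ or entirely in $B$, and let $v_0$ be the original value of $P(\bar w)$. The axioms give $P^W(\bar w) \leqslant v_0$. Conversely, consider a derivation of $[P(\bar w) \leqslant v]$. Let $B'$ be the subtower of $B$ generated by $C$ and the points of $B$ that it mentions. By assumption, $B'$ embeds into $A$ over $C$. Together with the identity of $A$, this gives a map $f : A \cup B' \to A$ that commutes with $\pi$. The map $f$ turns the axioms of the derivation into true inequalities in $A$. The four rules preserve truth in $A$; for (R4), this uses that the values of $A_n$ are multiples of $2^{-n}$. Therefore $v_0 = P^A(f\bar w) \leqslant v$, as required.

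It remains to define the levels above $m$. For $n \geqslant m$, the sets $A_{n+1}$ and $B_{n+1}$ are disjoint. So once $W_n$ is constructed, lemma \ref{fine}, applied with $Y = W_n$, constructs $W_{n+1}$.
\end{proof}

\subsection{The generic tower}

Towers are closed under unions of chains, so there is a countable \textbf{existentially closed} tower $X$: every existential formula with parameters in $X$ that holds in a tower extending $X$ already holds in $X$. We fix such an $X$ for the rest of the section.

\begin{prop}\label{oligomorphic}
The group $\Aut(X)$ has finitely many orbits on each finite product of levels of $X$.
\end{prop}

\begin{proof}
Let $C$ be a finite subtower of $X$ and let $m$ be its highest non-empty level (or $0$ if $C$ is empty). The \textit{profile} of $C$ is the set of isomorphism types over $C$ of the subtowers of $X$ generated by $C$ and at most $K(m)$ points of level at most $m$. It is a subset of a finite set that depends only on the isomorphism type of $C$.

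Call an embedding $f : C \to X$ \textit{good} if $C$ and $f(C)$, enumerated correspondingly, satisfy the same existential formulas in $X$. We claim that $f$ is good as soon as it carries the profile of $C$ into the profile of $f(C)$. Indeed, proposition \ref{amalgam}, applied to two copies of $X$, then gives a tower $W$ and embeddings $i,j : X \to W$ such that $i = j \circ f$ on $C$. Since $X$ is existentially closed, both $i$ and $j$ preserve and reflect existential formulas. This proves the claim.

Let $f : C \to X$ be good and let $C' \supseteq C$ be a finite subtower. A single existential formula over $C$ says that there is a copy of $C'$ over $C$, over which every member of the profile of $C'$ is realized. This formula holds of $f(C)$. By the claim, $f$ therefore extends to a good embedding of $C'$. Inverses of good embeddings are good so, by back-and-forth, every good embedding extends to an automorphism of $X$.

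Thus, the orbit of a tuple is determined by its quantifier-free type and by the profile of the subtower it generates. Once the levels of its entries are fixed, there are finitely many possibilities for both.
\end{proof}

\begin{lem}\label{realize}
\leavevmode
\begin{enumerate}
\item The levels of $X$ are non-empty and the maps $\pi$ are surjective.
\item If $X_m \sqcup \{c\}$ is a space of level $m$ extending $X_m$ and $E \subseteq X_m$ is finite, then some point of $X_m$ has the same values over $E$ as $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The empty tower is not existentially closed, so $X_0$ is non-empty. Let $y \in X_n$. A copy of $\{y\}$ is also a space of level $n+1$. Applying lemma \ref{fine} to this copy and to $X_{n+1}$, we get a tower extending $X$ in which $y$ has a preimage. So $y$ has a preimage in $X$.

(2) Put $c_m = c$. For $n = m-1, \dots, 0$, apply lemma \ref{rounding} to $\pi : X_{n+1} \to X_n$ and to $X_{n+1} \sqcup \{c_{n+1}\}$, with $r = 2^{-n}$. This gives a space $X_n \sqcup \{c_n\}$, and we put $\pi(c_{n+1}) = c_n$. Leaving the levels above $m$ unchanged, we obtain a tower extending $X$. We conclude by existential closedness.
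\end{proof}

\subsection{The space of branches}

A \textbf{branch} of $X$ is a sequence $z = (z_n)$ such that $z_n \in X_n$ and $\pi(z_{n+1}) = z_n$ for all $n$. For a tuple $\bar z$ of branches and $P \in \Lang^+$, put
$$P(\bar z) = \lim_{n \to \infty} P(\bar z_n).$$
The limit exists and makes the set of branches into an $\Lang$-space. Since $\sum_{n \geqslant m} 2^{-n} = 2^{1-m}$, the map $z \mapsto z_m$ is a $2^{1-m}$-approximation. In particular, its fibers have diameter at most $2^{2-m}$. It is onto $X_m$ by lemma \ref{realize}.

Let $M$ be the completion of the metric quotient of the space of branches. It is separable because the levels are countable, and $\Aut(X)$ acts on it by automorphisms.

\begin{prop}\label{branches}
The space $M$ is the generic structure $\U_\Lang$.
\end{prop}

\begin{proof}
Let $A \sqcup \{x\}$ be a finite $\Lang$-space and let $\iota : A \to M$ preserve values. Say that $b \in M$ is an \textit{$\eps$-solution} if $\iota$, extended by $x \mapsto b$, changes every value by at most $\eps$.

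We first show that $\eps$-solutions exist for every $\eps > 0$. Let $m \geqslant 2$ and $r = 2^{2-m}$. For each $a \in A$, choose a branch within $2^{1-m}$ of $\iota(a)$, and let $p(a)$ be its point of level $m$. Then $p : A \to X_m$ is an $r$-approximation. By lemmas \ref{rounding} and \ref{realize}(2), it extends to an $r$-approximation $A \sqcup \{x\} \to X_m$. Any branch through the image of $x$ is a $2kr$-solution, and $r$ is arbitrarily small.

We now correct the error, as in Urysohn's argument. Let $b$ be an $\eps$-solution, with $\eps \leqslant 1$. Regard $b$ as a new point, so that $A \sqcup \{b\}$ is an $\Lang$-space with the values coming from $M$. Put
$$d(b,x) = s = \min\Bigl(\eps,\ \inf_{a \in A} \bigl(d(b,a) + d(a,x)\bigr)\Bigr).$$
Since $|d(b,a) - d(x,a)| \leqslant s$ for all $a \in A$, this gives a pseudometric on $A \sqcup \{b,x\}$.

Let $P \in \Lang$, let $\bar w$ be a tuple in $A \sqcup \{b\}$ and let $\bar w'$ be a tuple in $A \sqcup \{x\}$. Let $J$ be the set of indices $j$ such that $w_j = b$ and $w_j' = x$. For $j \notin J$, at least one of $w_j$ and $w_j'$ belongs to $A$; let $u_j = u_j'$ be such a point. For $j \in J$, let $u_j = b$ and $u_j' = x$. Then
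$$|P(\bar w) - P(\bar u)| + |P(\bar u') - P(\bar w')| \leqslant \sum_{j \notin J} d(w_j,w_j').$$
Moreover, $|P(\bar u) - P(\bar u')|$ is at most $\eps$, and at most $|J|(d(b,a) + d(a,x))$ for each $a \in A$. So it is at most $|J|s$. Thus \eqref{lip} holds for $\bar w$ and $\bar w'$, and McShane's formula makes $A \sqcup \{b,x\}$ into an $\Lang$-space.

Applying the first step over $A \sqcup \{b\}$, we obtain an $\frac\eps2$-solution $b'$ such that $d(b,b') \leqslant 2\eps$. Iterating produces a Cauchy sequence, whose limit is an exact solution.
\end{proof}

\subsection{The interpretation}

The tower $X$ has infinitely many sorts. We code them into a single one by labeling tuples generically, a device that goes back to Cherlin and Hrushovski (see \cite{EH}).

\begin{lem}\label{onesort}
There are a countable one-sorted $\aleph_0$-categorical structure $N$ and, for each $n$, a surjection $\lambda_n$ from the injective $(n+1)$-tuples of $N$ onto $X_n$, with the following property. For every $\tau \in \Aut(N)$, there is $h \in \Aut(X)$ such that $\lambda_n \circ \tau = h \circ \lambda_n$ for all $n$.
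\end{lem}

\begin{proof}
A \textit{labeling} of a set assigns a point of $X_n$ to each of its injective $(n+1)$-tuples, for every $n$. A finite set has finitely many injective tuples, hence countably many labelings. So we can build by induction a countable set $N$ with a labeling $(\lambda_n)$ in which every labeled one-point extension of every finite subset is realized. In particular, each $\lambda_n$ is surjective.

For each orbit $O$ of $\Aut(X)$ on a finite product $X_{n_1} \times \dots \times X_{n_j}$, equip $N$ with the relation
$$(\lambda_{n_1}(\bar s_1), \dots, \lambda_{n_j}(\bar s_j)) \in O.$$
An automorphism of $N$ preserves the pullbacks of all $\Aut(X)$-invariant relations. These include equality, the graphs of the maps $\pi$ and the relations of $X$. So it induces an automorphism of $X$.

To an injective tuple $\bar s$ of $N$, associate the finite list of the labels of all injective tuples formed from its entries. If some $h \in \Aut(X)$ sends the list of $\bar s$ to the list of $\bar t$, then back-and-forth gives a permutation $\tau$ of $N$ such that $\tau\bar s = \bar t$ and $\lambda_n \circ \tau = h \circ \lambda_n$ for all $n$. Such a $\tau$ is an automorphism. By proposition \ref{oligomorphic}, the group $\Aut(N)$ is thus oligomorphic, so $N$ is $\aleph_0$-categorical.
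\end{proof}

\begin{thm}\label{main}
For every finite $\Lang$, the generic structure $\U_\Lang$ is classically interpretable. In particular, the Urysohn sphere is interpretable in a classical $\aleph_0$-categorical structure.
\end{thm}

\begin{proof}
By proposition \ref{branches}, it suffices to interpret $M$ in the structure $N$ of lemma \ref{onesort}.

Cut each $s \in N^\omega$ into consecutive blocks $s^0, s^1, \dots$, where $s^n$ has length $n+1$. Let $\sigma(s)$ be the longest initial segment of $(\lambda_0(s^0), \lambda_1(s^1), \dots)$ whose terms are all defined and in which $\pi$ sends each term to the previous one. It may be empty, finite or infinite. Let $C(s) \subseteq M$ be the closure of the set of branches extending $\sigma(s)$, which is non-empty by lemma \ref{realize}. Define $\rho(s,s')$ to be the Hausdorff distance between $C(s)$ and $C(s')$.

If $s$ and $s'$ agree on the blocks $0, \dots, m$, then either $\sigma(s) = \sigma(s')$, or both sequences pass through the same point of $X_m$. In both cases, $\rho(s,s') \leqslant 2^{2-m}$. So the pseudometric $\rho$ is uniformly continuous. If $\tau \in \Aut(N)$ induces $h \in \Aut(X)$, then $C(\tau s) = hC(s)$. So $\rho$ is also invariant, and it is definable by fact \ref{bk}.

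Every branch is of the form $\sigma(s)$, and $C(s)$ is then the corresponding singleton. Hence $\varphi(u) = \{u\}$ defines an isometric embedding of $M$ into the completion of $(N^\omega,\rho)$. Consider the predicates
$$s \mapsto \rho(s,\varphi(M)) \qquad\text{and}\qquad (s_1,\dots,s_{k_P}) \mapsto \sup\{P(\bar u) : u_j \in C(s_j) \text{ for all } j\},$$
for $P \in \Lang$. They are invariant and $1$-Lipschitz for $\rho$ in each variable, hence definable. The second one restricts to $P$ on $\varphi(M)$. Thus $(\rho,\varphi)$ is an interpretation.
\end{proof}

Together with fact \ref{bk} and lemma \ref{coprecompact}, this gives the following statement about groups. By theorem \ref{notdense}, the sets $F$ in it cannot be dispensed with.

\begin{cor}
There are a closed oligomorphic permutation group $H$ and a continuous homomorphism $\theta : H \to \Iso(\U_1)$ whose image acts approximately oligomorphically on $\U_1$. For every neighborhood $V$ of the identity, there is a finite set $F$ such that $\Iso(\U_1) = \theta(H)FV$.
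\end{cor}

\section{An obstruction from unitary representations}

We now turn to structures that are not classically interpretable. All representations are strongly continuous. We rely on Tsankov's classification.

\begin{fact}[\cite{Tsa}]\label{tsankov}
Every unitary representation of a closed oligomorphic group is a direct sum of representations induced from finite-dimensional representations of open subgroups. In particular, its space is an orthogonal sum of finite-dimensional subspaces that the group permutes.
\end{fact}

If $M$ is classically interpretable, this will prevent $\Aut(M)$ from spreading a vector thinly over these subspaces. We then look at a weak limit of least norm among those that cannot be spread thinly. This use of weak closures of orbits is related to Chevalier and Hrushovski's analysis of interpretable Hilbert spaces (\cite{CH}).

\begin{thm}\label{unitary}
Let $M$ be classically interpretable and let $G = \Aut(M)$. Then the space of every unitary representation of $G$ is the closed span of finite-dimensional subspaces, each invariant under an open subgroup of $G$. In particular, if $G$ is connected, then all its unitary representations are direct sums of finite-dimensional ones.
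\end{thm}

\begin{proof}
The closed span of all such subspaces is $G$-invariant. Passing to its orthogonal complement, we see that it suffices to find one non-zero such subspace in every non-zero representation $\mathcal H$.

Let $H$ be the automorphism group of a classical $\aleph_0$-categorical structure interpreting $M$, and let $\theta : H \to G$ be the induced homomorphism. By fact \ref{tsankov}, we can write $\mathcal H = \bigoplus_{i \in I} E_i$, where the $E_i$ are finite-dimensional and permuted by $\theta(H)$. Let $Q_i$ be the orthogonal projection onto $E_i$, and put
$$\|w\|_\infty = \sup_i \|Q_i w\| \qquad\text{and}\qquad \nu(w) = \inf_{g \in G} \|gw\|_\infty.$$
The norm $\|\cdot\|_\infty$ is $\theta(H)$-invariant, and the function $\nu$ is $G$-invariant and $1$-Lipschitz. Fix a unit vector $v$.

\smallskip
\textit{Step 1: the number $c = \nu(v)$ is positive.} Apply lemma \ref{coprecompact} to $\{g : \|gv - v\| < \frac14\}$ to get a finite set $F$. Choose a finite $J \subseteq I$ such that, for each $f \in F$, the projection of $fv$ onto $\bigoplus_{i \in J} E_i$ has norm at least $\frac34$. Every vector of $Gv$ has a translate under $\theta(H)$ within $\frac14$ of some $fv$. Hence $c \geqslant 1/(2\sqrt{|J|})$.

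\smallskip
\textit{Step 2: if $\Omega$ is the weak closure of $Gv$, then $\Omega \sslash G$ is compact for the norm metric.} By continuity, for every $\eps > 0$ there are a finite tuple $a$ in $M$ and $\delta > 0$ such that $d(ga,g'a) < \delta$ implies $\|gv - g'v\| < \eps$. Since $G$ acts approximately oligomorphically on $M$, it follows that $(Gv)^n$ is totally bounded modulo $G$ for every $n$.

The orbit $Gv$ is separable, so each $u \in \Omega$ is the weak limit of a sequence $(v_j)$ in $Gv$. The vectors $v_j - u$ tend weakly to $0$ and have norm at most $2$. Choosing $n$ of them that are almost orthogonal, we see that $u$ is within $3/\sqrt n$ of an average of $n$ vectors of $Gv$. Thus $\Omega \sslash G$ is totally bounded. It is also complete.

\smallskip
By steps 1 and 2, there is a vector $w$ of least norm in $\{u \in \Omega : \nu(u) \geqslant c\}$, and $w \neq 0$.

\smallskip
\textit{Step 3: the set $Gw \cap B(w,\frac c4)$ is precompact in norm.} Otherwise, it contains a sequence $(w_j)$ that converges weakly, but not in norm, to some $u \in \Omega$. Then $\|u\| < \|w\|$, and $\|w_j - u\| \leqslant \frac c2$ for all $j$.

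Let $g \in G$. The set $J = \{i : \|Q_i gu\| \geqslant \frac c4\}$ is finite. For $i \notin J$, we have $\|Q_i gw_j\| \leqslant \frac{3c}4$. Since $\|gw_j\|_\infty \geqslant \nu(w) \geqslant c$, there is for each $j$ some $i \in J$ such that $\|Q_i gw_j\| \geqslant c$. The projections $Q_i$ have finite rank, so we may pass to the limit and get $\|gu\|_\infty \geqslant c$. Thus $\nu(u) \geqslant c$, which contradicts the choice of $w$.

\smallskip
\textit{Step 4: conclusion.} The set $V = \{g : \|gw - w\| < \frac c8\}$ is a symmetric open neighborhood of the identity. By induction, $V^n w$ is precompact for every $n$. Indeed, if finitely many balls $B(g_l w, \frac c8)$ cover $V^n w$, then the sets $g_l\bigl(Gw \cap B(w,\frac c4)\bigr)$ cover $V^{n+1}w$.

Let $G_0 = \bigcup_n V^n$, which is an open subgroup. By Roelcke precompactness, $G = VF'V$ for some finite set $F'$. So $G_0 = V(F' \cap G_0)V$ is contained in some $V^n$, and $G_0 w$ is precompact. The action of $G_0$ on the closed span of this orbit therefore factors through a compact group. By the Peter--Weyl theorem, this span contains a non-zero finite-dimensional $G_0$-invariant subspace.
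\end{proof}

\begin{ex}
The separable infinite-dimensional Hilbert space is not classically interpretable. Indeed, its automorphism group is connected in the strong operator topology. Its tautological representation, complexified in the real case, has no non-zero finite-dimensional invariant subspace, because the bilateral shift has no eigenvector.

The probability algebra of the unit interval and the Banach lattices $L^p[0,1]$, for $1 \leqslant p < \infty$, are not classically interpretable either. Their automorphism groups are the groups of measure-preserving and of non-singular transformations of the interval, and both are connected (\cite{Kea}, \cite{Dan}). Both contain a mixing measure-preserving transformation, so every finite-dimensional invariant subspace of their Koopman representation on $L^2[0,1]$ consists of constants. Theorem \ref{unitary} applies again.

Since interpretations compose, no structure that interprets one of these is classically interpretable. By theorem \ref{main}, none of them is interpretable in any of the structures $\U_\Lang$.
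\end{ex}

\end{document}
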